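\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\DeclareMathOperator{\tow}{tow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Row}{Row}
\DeclareMathOperator{\pr}{pr}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\PSPACE}{\textsc{PSpace}}

\begin{document}
\title{The Cost of Quantifier Elimination for Modules \\ --- \\ Vector Spaces with Three, Four, and Five Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the Baur--Monk theorem, every first-order formula about modules is equivalent to a Boolean combination of positive primitive formulas and invariants sentences. The usual proof spends an exponential on every quantifier. We show that this is unavoidable in general, and we locate the point at which it becomes so. For vector spaces with five distinguished subspaces, there are formulas of length $O(n)$ for which the number of positive primitive formulas needed is a tower of exponentials of height $n$. With four subspaces, three exponentials suffice over every field, and over finite fields they are necessary. We then determine the complexity of the theory of four subspaces over a finite field, which Baur proved decidable in 1980: it is polynomial-time equivalent to Presburger arithmetic. With at most three subspaces the theory is \PSPACE-complete.
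\end{abstract}

\section{Introduction}

In the mid-1970s Baur~\cite{Baur76} and Monk~\cite{Monk} proved the theorem on which the model theory of modules rests. Every first-order formula is equivalent to a Boolean combination of \emph{positive primitive (pp) formulas}, i.e.\ existentially quantified systems of linear conditions, and of sentences about indices of pp-definable subgroups; see~\cite{Prest88}. To remove one quantifier, the proof forms all conjunctions of the pp-formulas at hand. The resulting bound is a tower of exponentials. For abelian groups an elementary decision procedure is known~\cite{Lo}. We are not aware of any result saying whether the tower is needed in general.

The classical test case is a vector space with $k$ distinguished subspaces. Baur showed that the theory of these structures is undecidable for $k\ge5$~\cite{Baur75}, and that it is decidable for $k=4$ over suitable fields, including all finite ones~\cite{Baur80}. The complexity of the decidable cases is among the open problems listed by Compton and Henson~\cite{CH}.\footnote{We quote this list from memory and have not been able to check its wording.} We know of no elementary upper bound for $k=4$ in the literature.

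In the present paper we determine both the cost of the elimination and, over finite fields, the complexity of the theories. Table~\ref{tab} gives an overview. There, $\cA$ is the class of problems decidable by alternating Turing machines in time $2^{2^{\mathrm{poly}(n)}}$ with polynomially many alternations. Presburger arithmetic is complete for $\cA$ under polynomial-time reductions~\cite{Berman}.

\begin{table}[ht]
\caption{Results over a fixed finite field, for formulas of length $n$. The upper bound on the number of pp-formulas for four subspaces, and both bounds for five subspaces, hold over every field.}\label{tab}
\smallskip
\centering
\begin{tabular}{cccl}
Subspaces & pp-formulas needed & Theory & Reference\\[0.5ex]\hline\\[-1.5ex]
$\le3$ & at most $2^{O(n^2)}$ & \PSPACE-complete & Prop.~\ref{three}\\
$4$ & $2^{2^{2^{\Theta(n)}}}$ & $\cA$-complete & Thms.~\ref{upper}, \ref{lower}, \ref{complexity}\\
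$\ge5$ & tower of height $\Theta(n)$ & undecidable~\cite{Baur75} & Theorem~\ref{five}
\end{tabular}
\end{table}

Two sets of variables are called \emph{separated} in a formula if no atom contains variables from both~\cite{Voigt}. In a linear setting, separateness can be created by a change of coordinates. Consider
\[ \exists y_1y_2.\; x+y_1+y_2\in U_1\wedge y_1+y_2\in U_2\wedge y_2\in U_3\wedge x+y_2\in U_4 . \]
After the substitution $z:=y_1+y_2$, the bound variables $z$ and $y_2$ are separated. The quantifiers can be shifted inwards, and we obtain $x\in U_1+U_2\,\wedge\,x\in U_3+U_4$. In general, the pieces that cannot be split further correspond to indecomposable systems of subspaces. A conjunction of very many pp-formulas can be shortened whenever only few different indecomposables occur in it. With four subspaces we will see that the number of relevant indecomposables grows only polynomially from one quantifier to the next.

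\medskip\noindent
Our main contributions are the following.
\begin{enumerate}
\item The Baur--Monk theorem admits no elementary bound, even in one fixed module over the free algebra on two generators. This is not a consequence of undecidability, since the elimination itself is effective.
\item For four subspaces the elimination is elementary. Over finite fields its cost is exactly three exponentials.
\item Over every finite field, the theory of four subspaces is $\cA$-complete. We do not classify the decision problem over infinite fields.
\end{enumerate}

Several of our tools are known. Section~\ref{sec:ladder} is the usual proof of the Baur--Monk theorem with added bookkeeping. Shifting quantifiers over separated variables, and obtaining lower bounds from iterated power sets, are techniques used by Voigt~\cite{Voigt} for relational first-order fragments; for non-elementary gaps see also~\cite{DGKS}. Restricting quantifiers to small witnesses is the method of Ferrante and Rackoff~\cite{FeR}. The doubling formulas and the use of the Chinese remainder theorem follow Fischer and Rabin~\cite{FiR}. The encoding of linear operators by subspaces is classical~\cite{GP,Baur75}.

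\section{Preliminaries}

\subsubsection*{Syntax}
Fix a field $K$. The language $\cL_k$ has the symbols $0$ and $+$, a unary function symbol for each scalar, and unary predicates $U_1,\dots,U_k$. The connectives are $\neg,\wedge,\vee$. The length of a formula is its number of symbols, where every variable and scalar counts as one. We put $U_0:=\{0\}$, so that every atom can be written as $\ell(\bar x)\in U_s$ with a linear form $\ell$ and $0\le s\le k$.

A \emph{pp-formula} is an existentially quantified conjunction of atoms. Its \emph{weight} is the number of its atoms plus the number of its bound variables. A conjunction of pp-formulas is regarded as a pp-formula, with the bound variables renamed apart and moved to the front.

\subsubsection*{Semantics}
A \emph{$k$-system} is a $K$-vector space $V$ with subspaces $U_1,\dots,U_k$. A $4$-system is called a \emph{quadruple}. Equivalence and entailment refer to the class of all $k$-systems. A pp-formula $\theta(x_1,\dots,x_j)$ defines a subspace $\theta(V)\subseteq V^j$. It commutes with direct sums and is preserved by endomorphisms.

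We write $\theta^0(x)$ for $\theta(0,\dots,0,x)$. For $\bar a\in V^{j-1}$, the set $\theta(\bar a,V)$ is empty or a coset of $\theta^0(V)$. We let $[\theta:\eta]_V\in\mathbb N\cup\{\infty\}$ be the index of $(\theta\wedge\eta)^0(V)$ in $\theta^0(V)$. An \emph{invariants sentence} says that such an index is at least a given number. A \emph{Baur--Monk form} of $\varphi$ is an equivalent Boolean combination of pp-formulas and invariants sentences.

\subsubsection*{Additional Notation}
We set $\tow(0):=1$ and $\tow(n+1):=2^{\tow(n)}$. \emph{Doubly exponential} means at most $2^{2^{O(n)}}$, and similarly for \emph{triply exponential}. If $K$ is finite, then $q:=|K|$, and constants may depend on $q$. We write $R:=K[T]$. A \emph{prime} is a monic irreducible polynomial $p\in R$, and $R_{(p)}$ is the localization at $p$.

\section{Elimination along Ladders}\label{sec:ladder}

Let $\varphi$ be a formula of length at most $n$. After prenexing and adding vacuous quantifiers, we may assume that
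$\varphi=Q_{i+1}x_{i+1}\dots Q_nx_n.\,\chi(x_1,\dots,x_n)$,
where $\chi$ is quantifier free and has at most $n$ atoms.

\begin{definition}[Ladder]
A \emph{ladder} for $\varphi$ of \emph{breadth} $r\ge2$ and \emph{height} $h\ge1$ is a sequence $\Phi_0,\dots,\Phi_n$. Each $\Phi_j$ is a set of at most $r$ pp-formulas in $x_1,\dots,x_j$, and up to equivalence the following hold.
\begin{enumerate}
\item[(a)] $\Phi_n$ contains the atoms of $\chi$.
\item[(b)] $\Phi_j$ is closed under finite conjunctions, including the empty one.
\item[(c)] If $\theta\in\Phi_j$ and $j\ge1$, then $\exists x_j.\,\theta\in\Phi_{j-1}$.
\item[(d)] Every chain of strictly stronger and stronger formulas in $\Phi_j$ has at most $h$ steps.
\end{enumerate}
The \emph{type} of $\bar a\in V^j$ is the set of members of $\Phi_j$ that it satisfies. Two systems $V,V'$ are \emph{similar} if for all $j\ge1$ and $\theta,\eta\in\Phi_j$ the indices $[\theta:\eta]_V$ and $[\theta:\eta]_{V'}$ are equal or both exceed $r^{h^2}$.
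\end{definition}

We use Neumann's lemma~\cite{Neumann}: if a group is covered by $r$ cosets of subgroups, then one of these subgroups has index at most $r$.

\begin{lemma}\label{cover}
Let an abelian group $H$ be covered by at most $r$ cosets $C_i$ of subgroups $H_i$. Suppose that every strictly decreasing chain of intersections of the $H_i$, starting from $H$, has at most $h$ steps. Then the cosets of index at most $r^h$ already cover $H$. The intersection of the corresponding subgroups has index at most $r^{h^2}$.
\end{lemma}
\begin{proof}
Pass to a minimal subcover, let $C_1$ belong to it, and choose $b\in C_1$ lying in no other member. Start with $W:=H$. As long as $W\not\subseteq H_1$, no member contains all of $b+W$. By Neumann's lemma there is an $i$ with $1<[W:W\cap H_i]\le r$, and we replace $W$ by $W\cap H_i$. After at most $h$ steps we have $W\subseteq H_1$. Hence $[H:H_1]\le r^h$. For the last statement, note that any intersection of the $H_i$ equals the intersection of at most $h$ of the subgroups involved.
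\end{proof}

\begin{lemma}\label{transfer}
Let $V,V'$ be similar. If $\bar a\in V^j$ and $\bar a'\in (V')^j$ have the same type, then they agree on the formula $Q_{j+1}x_{j+1}\dots Q_nx_n.\,\chi$.
\end{lemma}
\begin{proof}
We use downward induction on $j$. The case $j=n$ follows from (a). For $j<n$ it suffices, by symmetry, to find for each $b\in V$ some $b'\in V'$ such that $\bar ab$ and $\bar a'b'$ have the same type.

Let $\theta$ be the conjunction of the type of $\bar ab$, and let $E$ be the set of the remaining members of $\Phi_{j+1}$. Put $C:=\theta(\bar a,V)$ and $C_\eta:=(\theta\wedge\eta)(\bar a,V)$ for $\eta\in E$. Define $C'$ and $C'_\eta$ in $V'$ likewise. By (b) and (c), $C'$ is nonempty, and an intersection of sets $C_\eta$ is empty if and only if the corresponding intersection in $V'$ is.

Suppose that the $C'_\eta$ cover $C'$. By (d), Lemma~\ref{cover} applies. So those of index at most $r^h$ cover $C'$, and their nonempty intersections have index at most $r^{h^2}$. By similarity, the corresponding intersections in $V$ have the same indices. Inclusion--exclusion now shows that the corresponding $C_\eta$ cover $C$. This is impossible, as $b$ lies in none of them. Any $b'\in C'\setminus\bigcup_\eta C'_\eta$ is therefore as required.
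\end{proof}

Types are described by Boolean combinations of pp-formulas, and similarity classes by Boolean combinations of invariants sentences. This gives the following.

\begin{corollary}\label{form}
If $\varphi$ has a ladder of breadth $r$, then it has a Baur--Monk form built from the $O(nr)$ formulas $\theta$ and $\theta^0$ with $\theta$ in the ladder.
\end{corollary}

Closing under conjunction at every level gives a ladder with $|\Phi_{j-1}|\le2^{|\Phi_j|}$. This is the usual tower of height $O(n)$.

\section{Five Subspaces}

Our lower bounds rest on the following observation. Recall that a vector space over an infinite field is not a finite union of proper subspaces.

\begin{lemma}\label{hyper}
Let $X$ be a vector space over an infinite field, and let $E\subseteq X$ lie in a finite union of proper subspaces. Let $H$ be a hyperplane such that $H\setminus E$ lies in a finite union of proper subspaces of $H$. If $E$ is a Boolean combination of finitely many subspaces, then $H$ is one of them.
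\end{lemma}
\begin{proof}
Otherwise, none of the proper subspaces used in the combination contains $H$. We can then choose $x\in H\cap E$ and $x'\in X\setminus E$ outside all of them. The combination does not distinguish $x$ from $x'$, a contradiction.
\end{proof}

\begin{theorem}\label{five}
For every field $K$ there are a $5$-system $V$ and $\cL_5$-formulas $\varphi_n(x)$ of length $O(n)$ such that every Boolean combination of pp-formulas and sentences defining $\varphi_n(V)$ in $V$ contains at least $\tow(n)$ distinct pp-formulas. The same holds for a module over the free $K$-algebra on two generators.
\end{theorem}
\begin{proof}
Let $L\supseteq K$ be an infinite field and let $X$ be an $L$-vector space of countably infinite dimension. All subspaces and maps in this proof are $L$-linear. Fix operators $\alpha,\beta,\sigma$ on $X$ such that $(\alpha,\beta):X\to X\times X$ is bijective and $\sigma$ is surjective with infinite-dimensional kernel. For $A\subseteq X$ put
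\[ A^+:=\bigl\{\sigma w \bigm| w\in X,\ \neg\exists u\in A.\ \alpha u\ne0\wedge\beta u\ne0\wedge w=\alpha u+\beta u\bigr\}. \]
Call a finite family $(Z_\tau)$ of subspaces \emph{admissible} if the summation map $\bigoplus_\tau Z_\tau\to X$ is surjective with infinite-dimensional kernel.

\begin{description}
\item[\underline{Claim:}] Let $I$ be finite with $|I|\ge3$. Let $(Z_\tau)$ be an admissible family indexed by the nonconstant maps $\tau:I\to\{0,1\}$. Then there is an admissible family $(Y_i)_{i\in I}$ with $(\bigcup_iY_i)^+=\bigcup_\tau Z_\tau$.

\item[\underline{Proof:}] Both $\sigma$ and the summation map are surjective with kernels of countably infinite dimension. Hence there is an isomorphism $\iota:\bigoplus_\tau Z_\tau\to X$ such that $\sigma\iota$ is the summation map. Put
\[ W_{i,c}:=\iota\Bigl(\bigoplus_{\tau(i)=c}Z_\tau\Bigr)\quad(c=0,1),\qquad Y_i:=\{u\mid \alpha u\in W_{i,0},\ \beta u\in W_{i,1}\}. \]
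Since $X=W_{i,0}\oplus W_{i,1}$, each $w$ equals $\alpha u+\beta u$ for exactly one $u\in Y_i$. So the vectors $w$ admitted in the definition of $(\bigcup_iY_i)^+$ form the set
\[ \bigcap_{i}(W_{i,0}\cup W_{i,1})=\bigcup_{\tau:I\to\{0,1\}}\ \bigcap_iW_{i,\tau(i)}=\bigcup_{\tau\text{ nonconstant}}\iota(Z_\tau). \]
Its image under $\sigma$ is $\bigcup_\tau Z_\tau$.

The $Y_i$ span $X$, because every index $\tau$ takes both values. Some $Z_\tau$ is infinite-dimensional, and this $\tau$ agrees on two distinct $i,i'\in I$. Then $Y_i\cap Y_{i'}$ is infinite-dimensional, so $(Y_i)$ is admissible. \hfill$\Diamond$
\end{description}

Let $t_0:=3$ and $t_{j+1}:=2^{t_j}-2$. By induction, $t_j\ge\tow(j)+2$. Any $t_n$ distinct hyperplanes of $X$ form an admissible family. Applying the claim $n$ times gives subspaces $Y^n_0,Y^n_1,Y^n_2$ such that $n$ applications of $A\mapsto A^+$ turn their union into the union of these hyperplanes.

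Write $X=\bigoplus_{i\in\mathbb N}X_i$ with $X_i\cong X$. Let $\varepsilon$ map $X$ isomorphically onto $X_0$, and let $\lambda$ map each $X_i$ isomorphically onto $X_{i+1}$. Define $\gamma$ on the summands so that $\ker(\gamma\lambda^{3n+i}\varepsilon)=Y^n_i$ for all $n$ and all $i\le2$. The definition of $A^+$ mentions $A$ only once. Hence a formula of length $O(n)$ in the six operators $\alpha,\beta,\sigma,\gamma,\lambda,\varepsilon$ defines the union of $t_n$ hyperplanes.

Call these operators $f_1,\dots,f_6$. On $Y:=X^7$ define
\[ S(x_0,\dots,x_6):=(0,x_0,\dots,x_5),\qquad C(x_0,\dots,x_6):=\Bigl(x_0+\sum_{i\ge1} f_ix_i,\,0,\dots,0\Bigr). \]
We identify $X$ with $\{y\mid Cy=y\}$. On this subspace $f_i=CS^i$. So $(Y,S,C)$ is a module over the free algebra in which the union of the hyperplanes has a definition of length $O(n)$.

Finally, let $V:=Y\times Y$ with $U_1:=Y\times0$, $U_2:=0\times Y$, $U_3$ the diagonal, and $U_4,U_5$ the graphs of $S,C$. Identify $Y$ with $U_1$. For $y,y'\in U_1$ we have $y'=Sy$ if and only if
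\begin{equation}\label{graph}
\exists z\in U_2.\ \ y+z\in U_4\wedge y'+z\in U_3,
\end{equation}
and similarly for $C$. This yields $\varphi_n$.

In both structures, multiplication by an element of $L$ is an endomorphism. Every pp-formula therefore defines an $L$-subspace. After intersecting with $X$, Lemma~\ref{hyper} shows that each of the $t_n$ hyperplanes requires its own pp-formula.
\end{proof}

\section{Separating the Bound Variables}

We now describe the pieces into which a pp-formula splits. Let $B=(B;B_1,\dots,B_k)$ be a finite-dimensional $k$-system. Let $a=(a_1,\dots,a_k)$, where $a_s$ is a linear map from $B_s$ to the space of linear forms in $\bar x=x_1,\dots,x_j$. We let $\delta_{B,a}(\bar x)$ say:
\begin{center}
there is a linear map $g:B\to V$ with $g(b)+a_s(b)(\bar x)\in U_s$ for all $s\ge1$ and $b\in B_s$.
\end{center}
This is a pp-formula whose bound variables are the values of $g$ on a basis.

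Consider any pp-formula $\theta=\exists\bar y.\bigwedge_i\bigl(c_i(\bar x)+b_i(\bar y)\in U_{s_i}\bigr)$. Its \emph{core} $Y(\theta)$ is the following $k$-system. The underlying space consists of the linear forms in $\bar y$, modulo the $b_i$ with $s_i=0$. The $s$-th subspace is spanned by the $b_i$ with $s_i=s$. The dimension of the core is at most the weight of $\theta$.

\begin{lemma}\label{separate}
Let $\Psi$ be a set of pp-formulas in $x_1,\dots,x_j$. Suppose that, up to isomorphism, all indecomposable summands of their cores lie in a finite set $\cB$. Then every strict chain of conjunctions of members of $\Psi$ has at most
\[ h:=j(k+1)+jk\sum_{B\in\cB}\dim B \]
steps. In particular, each such conjunction is equivalent to the conjunction of at most $h$ of its conjuncts. If $K$ is finite, there are at most $q^{h^2}$ such conjunctions up to equivalence.
\end{lemma}
\begin{proof}
Let $\theta\in\Psi$ and $Y:=Y(\theta)$. By Gaussian elimination, the equations of $\theta$ amount to equations in $\bar x$ alone, together with equations that express some bound variables in terms of the others and $\bar x$. Substitute the latter. The remaining bound variables form a basis of $Y$. For each $s\ge1$, replace the atoms involving $U_s$ by equivalent linear combinations whose nonzero $\bar y$-parts form a basis of $Y_s$. Thus $\theta$ is equivalent to a conjunction of atoms and one formula $\delta_{Y,a}$.

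Now decompose $Y$ into indecomposables and choose all bases accordingly. The bound variables belonging to different summands are then separated, and the quantifiers can be shifted inwards. So $\theta$ is equivalent to a conjunction of atoms and formulas $\delta_{B,a}$ with $B\in\cB$.

For a conjunction $\eta$ of members of $\Psi$, consider the sets
\[ \{\ell\mid\eta\models\ell(\bar x)\in U_s\}\quad(0\le s\le k),\qquad\{a\mid\eta\models\delta_{B,a}\}\quad(B\in\cB). \]
They are vector spaces, since witnesses $g$ can be combined linearly. Their direct sum lies in a fixed space of dimension at most $h$. By the above, it determines $\eta$ up to equivalence, and it grows when $\eta$ becomes stronger. All statements follow.
\end{proof}

\begin{proposition}\label{three}
Let $K$ be finite and $k\le3$. Every $\cL_k$-formula of length $n$ has a Baur--Monk form with $2^{O(n^2)}$ distinct pp-formulas. The theory of all $k$-systems is \PSPACE-complete.
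\end{proposition}
\begin{proof}
For $k\le3$ there are finitely many indecomposable $k$-systems, all finite-dimensional, and every $k$-system is a direct sum of them~\cite{DR,RT}. By Lemma~\ref{separate}, representatives of \emph{all} pp-formulas form a ladder of height $O(n)$ and breadth $2^{O(n^2)}$. Corollary~\ref{form} gives the first statement.

Similarity only concerns indices up to $2^{O(n^4)}$. So we may cut all multiplicities of indecomposables down to $O(n^4)$. By Lemma~\ref{transfer}, every satisfiable sentence has a model of dimension $O(n^4)$, and this can be tested in polynomial space. Hardness follows by evaluating quantified Boolean formulas in a nonzero space.
\end{proof}

\section{Four Subspaces}

For an $R$-module $X$, let $F(X)$ be the quadruple on $X^2$ whose subspace $U_s$ consists of the pairs $(u,v)$ with $\alpha_su+\beta_sv=0$, where
\[ (\alpha_s,\beta_s)=(0,1),\ (1,0),\ (1,-1),\ (T,-1)\qquad\text{for }s=1,2,3,4. \]
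We use the classification of quadruples~\cite{GP}, in its form over arbitrary fields~\cite{Brenner,DR}.

\begin{fact}\label{class}
The finite-dimensional indecomposable quadruples are
\begin{itemize}
\item the quadruples $F(R/p^\ell)$ for primes $p\ne T,T-1$ and $\ell\ge1$, and
\item the members of finitely many \emph{exceptional sequences} $X_1,X_2,\dots$, along each of which $\dim X_\ell$ is a strictly increasing affine function of $\ell$.
\end{itemize}
The number of exceptional sequences and their dimensions do not depend on $K$.
\end{fact}

\subsection{The Upper Bound}

Over a finite field there are exponentially many primes of a given degree. A bound on dimensions alone would therefore lead to a tower again. We have to show that only few primes ever occur.

Interpreted in $F(X)$, an atom in $m$ variables becomes one or two $R$-linear equations in $2m$ coordinates. Its \emph{rows} are the coefficient vectors of these equations, and their entries have degree at most $1$. Let $\theta$ be a pp-formula with $j$ free and $m$ bound variables. Let $\Row(\theta)\subseteq R^{2j}\oplus R^{2m}$ be the submodule generated by the rows of its atoms. We put
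\[ \Lambda(\theta):=\Row(\theta)\cap R^{2j},\qquad Z(\theta):=R^{2m}/\pr\Row(\theta),\qquad N(\theta):=R^2/\pr\Lambda(\theta). \]
The first projection is onto the coordinates of the bound variables, and the second is onto the two coordinates of $x_j$. Directly from the definitions we get exact sequences
\begin{gather}
0\to R^{2j}/\Lambda(\theta)\to R^{2j+2m}/\Row(\theta)\to Z(\theta)\to0,\label{seq1}\\
0\to N(\theta)\to Z(\exists x_j.\,\theta)\to Z(\theta)\to0.\label{seq2}
\end{gather}

The module $Z(\theta)$ depends only on the core $Y=Y(\theta)$. It is isomorphic to
\[ Z(Y):=(Y\otimes_KR^2)\Big/\sum_{s=1}^4Y_s\otimes_KR\,(\alpha_s,\beta_s). \]
This construction respects direct sums. Moreover, $Z(F(X))\cong X$ for finite-dimensional $X$. Indeed, $F(X)\otimes_KR^2$ consists of four copies of $X\otimes_KR$. The relations for $s=1,2$ remove two of them, and those for $s=3$ identify the other two. Those for $s=4$ identify the action of $T$ on $R$ with its action on $X$.

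Given $\varphi$ as in Section~\ref{sec:ladder}, we now carry out all possible steps of fraction-free Gaussian elimination. Let $G_{2n}\subseteq R^{2n}$ be the set of rows of the atoms of $\chi$, and let
\[ G_{i-1}:=\{g\in G_i\mid g_i=0\}\cup\{g_ig'-g'_ig\mid g,g'\in G_i\}\ \subseteq R^{i-1}. \]
Let $\Pi$ consist of $T$, $T-1$, and all primes that divide a nonzero entry $g_i$ for some $i$ and some $g\in G_i$. Each step at most doubles the degrees, and $|G_{i-1}|\le2|G_i|^2$. Hence $\sum_{p\in\Pi}\deg p$ is doubly exponential.

We call a pp-formula \emph{derived} if it arises by the following rules. The atoms of $\chi$ are derived at level $n$. Each level is closed under finite conjunctions. If $\theta$ is derived at level $j\ge1$, then $\exists x_j.\,\theta$ is derived at level $j-1$.

\begin{lemma}\label{primes}
Let $\theta$ be derived and let $p\notin\Pi$ be a prime. Then $Z(\theta)$ is free after localizing at $p$, and so is $N(\theta)$ if the level is positive. In particular, no $F(R/p^\ell)$ is a summand of $Y(\theta)$.
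\end{lemma}
\begin{proof}
Localize everything at $p$. Call a submodule $\Lambda\subseteq R_{(p)}^i$ \emph{standard} if it is generated by a subset of $G_i$. Every nonzero last entry of a generator is then a unit. This has two consequences.
\begin{enumerate}
\item[(i)] The projection of $\Lambda$ to the last coordinate is $0$ or $R_{(p)}$.
\item[(ii)] $\Lambda\cap R_{(p)}^{i-1}$ is standard. If all last entries vanish, this is clear. Otherwise fix a generator $g$ with $g_i\ne0$. The intersection is then generated by the vectors $g_ig'-g'_ig$, where $g'$ ranges over the generators.
\end{enumerate}
Suppose that $\Lambda(\theta)$ is standard. Applying (i) to $\Lambda(\theta)$ and to $\Lambda(\theta)\cap R_{(p)}^{2j-1}$ shows that $N(\theta)$ is an extension of two modules, each $0$ or $R_{(p)}$. So $N(\theta)$ is free.

We show by induction on the derivation that $\Lambda(\theta)$ is standard and $Z(\theta)$ is free. This is clear for atoms and for the empty conjunction. The bound variables of different conjuncts are disjoint, so
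\[ \Lambda(\theta\wedge\eta)=\Lambda(\theta)+\Lambda(\eta),\qquad Z(\theta\wedge\eta)=Z(\theta)\oplus Z(\eta). \]
The module $\Lambda(\exists x_j.\,\theta)=\Lambda(\theta)\cap R_{(p)}^{2j-2}$ is standard by (ii), and $Z(\exists x_j.\,\theta)$ is free by~\eqref{seq2}.

Finally, a summand $F(R/p^\ell)$ of $Y(\theta)$ would give a summand $R/p^\ell$ of $Z(\theta)$.
\end{proof}

\begin{theorem}\label{upper}
Over any field, every $\cL_4$-formula of length $n$ has a ladder of doubly exponential height and triply exponential breadth, consisting of derived formulas of doubly exponential weight. Hence it has a Baur--Monk form with at most triply exponentially many distinct pp-formulas, each of doubly exponential length.
\end{theorem}
\begin{proof}
Let $\Phi_n$ consist of the conjunctions of sets of atoms of $\chi$. Suppose that $\Phi_j$ has been constructed and that its members have weight less than $D$. Put $\Psi:=\{\exists x_j.\,\theta\mid\theta\in\Phi_j\}$.

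The cores of the members of $\Psi$ have dimension at most $D$. By Fact~\ref{class} and Lemma~\ref{primes}, their indecomposable summands fall into $O(|\Pi|D)$ isomorphism classes. Lemma~\ref{separate} bounds the chains of conjunctions of members of $\Psi$ by some $h_j=O(n|\Pi|D^2)$. Let $\Phi_{j-1}$ consist of the conjunctions of at most $h_j$ members of $\Psi$. Up to equivalence, it is closed under conjunction.

The new weights are $O(n|\Pi|D^3)$. After $n$ steps their logarithm is at most $3^n\cdot O(\log(n|\Pi|))=2^{O(n)}$. So all weights and all $h_j$ are doubly exponential. Since $|\Phi_{j-1}|\le(|\Phi_j|+1)^{h_j}$, the breadth is triply exponential. Now apply Corollary~\ref{form}.
\end{proof}

\subsection{The Lower Bound}\label{sec:arith}

From now on $K$ is finite. Formula~\eqref{graph} defines the relation $y'=Ty$ on $U_1\cong X$ in $F(X)$. We will also use it in \emph{truncated} quadruples. There, $X$ is the space of polynomials of degree at most $d$ over an extension field of $K$. The subspaces $U_1,U_2,U_3$ of $X^2$ are as before, and $U_4:=\{(u,Tu)\mid\deg u<d\}$, so that $T$ is a partial map. In what follows, all variables range over $U_1$.

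For $m$ a power of two, let $\nu_m(e,x,y,z,e',x')$ express
\begin{center}
$e'=T^me$ and $x'=T^mx$, and $(y,z)=(ae,ax)$ for some $a\in R$ with $\deg a<m$.
\end{center}
For $m=1$ this is a disjunction over $K$. The formula $\nu_{2m}(e,x,y,z,e'',x'')$ says that there are $e',x',y_0,z_0,y_1,z_1$ with
\[ \nu_m(e,x,y_0,z_0,e',x')\wedge\nu_m(e',x',y_1,z_1,e'',x'')\wedge y=y_0+y_1\wedge z=z_0+z_1. \]
We replace the conjunction $\nu_m(\bar w_0)\wedge\nu_m(\bar w_1)$ by $\forall\bar w.\,(\bar w=\bar w_0\vee\bar w=\bar w_1)\to\nu_m(\bar w)$. In this way $\nu_m$ has length $O(\log m)$.

Call $e$ a \emph{base} if $T^{4m}e$ exists and differs from $ae$ for all $a\in R$ with $\deg a<4m$. This is expressible by means of $\nu_{4m}$. No nonzero polynomial of degree at most $4m$ annihilates a base. Given a base $e$, we code each $a\in R$ of degree less than $m$ by $ae$. Using $\nu_m$, we can quantify over codes and multiply vectors by coded polynomials. In particular, each of the following has a definition of length $O(\log m)$:
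\begin{itemize}
\item $T^m+a$ is a prime, i.e.\ there are no coded $b,c$ with $b(ce)=T^me+ae$;
\item $T^m+a$ divides the vector $u$, i.e.\ $u=T^mw+aw$ for some $w$.
\end{itemize}

\begin{theorem}\label{lower}
Let $K$ be finite. For all large $n$ there is an $\cL_4$-formula of length $O(n)$ all of whose Baur--Monk forms contain at least $2^{2^{2^{n-1}}}$ distinct pp-formulas.
\end{theorem}
\begin{proof}
Let $m:=2^n$ and let $I$ be the set of primes of degree $m$. Then $|I|\ge q^m/(2m)$. For $S\subseteq I$ put $P_S:=\prod_{p\in S}p$, and let $\Delta:=\deg P_I$. Consider the truncated quadruple with $d=\Delta-2$ over an infinite field $L\supseteq K$. For large $n$ the vector $1$ is a base. Let $\psi(x)$ say that there are a base and nonzero vectors $u,v$ such that $x=u+v$ and every $p\in I$ divides $u$ or $v$. This formula has length $O(n)$.

Let $A_S$ be the space of multiples of $P_S$ in $X$. Since $A_I=0$, the formula $\psi$ defines the union of the sets $(A_S\setminus\{0\})+(A_{I\setminus S}\setminus\{0\})$ over all $S$ with $\emptyset\ne S\ne I$. For such $S$ we have $\dim_L A_S=\Delta-1-\deg P_S\ge1$ and $A_S\cap A_{I\setminus S}=0$. Hence $H_S:=A_S\oplus A_{I\setminus S}$ has dimension $\Delta-2$ and is a hyperplane of $X$. The defined set lies in the union of the $H_S$, and it contains $H_S\setminus(A_S\cup A_{I\setminus S})$.

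It remains to count the hyperplanes. For $x\in X$ write $x/P_I=\sum_{p\in I}x_p/p$ with $\deg x_p<m$. Let $\rho_p(x)$ be the coefficient of $T^{m-1}$ in $x_p$. As $x$ ranges over $X$, the vector $(\rho_p(x))_p$ ranges over all vectors in $L^I$ with sum zero. The functional $\sum_{p\in S}\rho_p$ is nonzero and vanishes on both $A_S$ and $A_{I\setminus S}$. So its kernel is $H_S$. Two such functionals are proportional only if the sets are equal or complementary.

There are thus $2^{|I|-1}-1$ distinct hyperplanes $H_S$. As pp-formulas define $L$-subspaces, Lemma~\ref{hyper} finishes the proof.
\end{proof}

\section{The Complexity of the Theory of Four Subspaces}

We keep $K$ finite. Given $\varphi$, we use the set $\Pi$ and the ladder of Theorem~\ref{upper}, with breadth $r$, height $h$, and weights less than $D$. Fix a doubly exponential number $t$ with $2^t>r^{h^2}$. Put
\[ d_V(\theta,\eta):=\dim\bigl(\theta^0(V)/(\theta\wedge\eta)^0(V)\bigr). \]
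This quantity is additive over direct sums. The values $\min(d_V(\theta,\eta),t)$ determine $V$ up to similarity.

\subsection{Small Models}

Not every satisfiable sentence has a finite model; for instance, $T$ may be injective without being surjective. We therefore need the infinite-dimensional counterpart of Fact~\ref{class}.

\begin{fact}[\cite{Ziegler,Prest98,Ringel}]\label{pure}
Every quadruple is elementarily equivalent to a direct sum of indecomposable pure-injective quadruples. The infinite-dimensional ones among these are the generic, adic, and Pr\"ufer modules. They are the quadruples $F(X)$, where $X$ is $K(T)$, the completion of some $R_{(p)}$, or some $K(T)/R_{(p)}$, together with the quadruples obtained from those with $p=T$ by permuting the subspaces.
\end{fact}

The $R$-module $R_{(p)}$ is elementarily equivalent to its completion, so we may use it instead.

\begin{lemma}\label{affine}
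Let $X_1,X_2,\dots$ be an exceptional sequence, or let $X_\ell=F(R/p^\ell)$ with $p\ne T,T-1$. For every finite-dimensional quadruple $B$, the function $\ell\mapsto\dim\Hom(B,X_\ell)$ is affine for $\ell\ge\dim B+2$.
\end{lemma}
\begin{proof}
We regard quadruples as representations of the quiver $\widetilde D_4$ and use its standard structure theory~\cite{DR}. Let $\tau$ be the Auslander--Reiten translation. The sequences are of three kinds: $\tau^{-2}$-orbits of preprojectives, $\tau^2$-orbits of preinjectives, and regular modules with a fixed regular socle. In the three tubes of rank two, the parity of the regular length is fixed as well.

The dimension vector of $X_\ell$ is affine in $\ell$. Hence so is the Euler form $\dim\Hom(B,X_\ell)-\dim\Ext^1(B,X_\ell)$. We may assume that $B$ is indecomposable. If $B$ is preprojective or preinjective, it is at most $\dim B$ translations away from a projective or an injective, respectively. For $\ell\ge\dim B+2$ we obtain the following.
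\begin{itemize}
\item Let $X_\ell$ be preprojective. Then $\Ext^1$ vanishes if $B$ is preprojective, and $\Hom$ vanishes otherwise.
\item Let $X_\ell$ be preinjective. Then $\Hom$ vanishes if $B$ is preinjective, and $\Ext^1$ vanishes otherwise.
\item Let $X_\ell$ be regular. Then $\Ext^1$ vanishes if $B$ is preprojective, and $\Hom$ vanishes if $B$ is preinjective. If $B$ is regular, every image of $B$ is a regular submodule of regular length at most $\dim B$. Since $X_\ell$ is regular uniserial with fixed socle, $\dim\Hom(B,X_\ell)$ is constant. \qedhere
\end{itemize}
\end{proof}

A \emph{basic} quadruple is one of the form $F(X)$, possibly with permuted subspaces, where $X$ is $K(T)$, $R_{(p)}$, or $K(T)/R_{(p)}$. An \emph{explicit} quadruple is the direct sum of a finite-dimensional quadruple, given by matrices, and finitely many basic ones. Its elements are written as tuples of scalars and fractions of polynomials. By \emph{size} we mean the length of such a description. Atoms can be evaluated in polynomial time.

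\begin{lemma}\label{small}
Every quadruple is similar to an explicit quadruple of doubly exponential size.
\end{lemma}
\begin{proof}
By Fact~\ref{pure} we may start from a direct sum of finite-dimensional indecomposables and basic quadruples. Let $\theta,\eta\in\Phi_j$.

First consider a summand $F(X)$, where $X$ is an $R_{(p)}$-module for some $p\notin\Pi$. By Lemma~\ref{primes}, the sequence~\eqref{seq1} splits at $p$. Hence $\theta(F(X))=\Hom_R(R^{2j}/\Lambda(\theta),X)$, and so $\theta^0(F(X))=\Hom_R(N(\theta),X)$. The surjection $N(\theta)\to N(\theta\wedge\eta)$ also splits at $p$. It follows that
\[ d_{F(X)}(\theta,\eta)=g\cdot\dim_KX,\qquad\text{where } g:=\operatorname{rank}N(\theta)-\operatorname{rank}N(\theta\wedge\eta). \]
The number $g$ depends on neither $p$ nor $X$. If the dimensions of all these modules $X$ add up to less than $t$, we keep the summands. Otherwise we replace them all by one copy of $F(K(T))$.

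Each remaining finite-dimensional summand belongs to an exceptional sequence or to a sequence $F(R/p^\ell)$ with $p\in\Pi$. The solutions of the homogeneous part of a pp-formula are the homomorphisms from its core. Therefore
\[ \dim\theta^0(X_\ell)=\dim\Hom\bigl(Y(\exists x_j.\,\theta),X_\ell\bigr)-\dim\Hom\bigl(Y(\theta),X_\ell\bigr). \]
Both cores have dimension at most $D$. The same applies to the member of $\Phi_j$ that is equivalent to $\theta\wedge\eta$. By Lemma~\ref{affine}, $d_{X_\ell}(\theta,\eta)$ is an affine function of $\ell\ge D+2$ with values in $\mathbb N$. So its minimum with $t$ is constant for $\ell\ge D+2+t$, and we may cut every $\ell$ down to this value.

Apart from the summands treated first, only doubly exponentially many different summands are left, each of doubly exponential size. We keep at most $t$ copies of each. None of these steps changes any value $\min(d_V(\theta,\eta),t)$.
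\end{proof}

In particular, there are only triply exponentially many similarity classes. Taking the disjunction over similarity classes and types, we see that over a finite field even the total length of the Baur--Monk form in Theorem~\ref{upper} can be made triply exponential.

\begin{lemma}\label{witness}
Let $V$ be explicit, let $j<n$, and let $\bar a\in V^j$. For every $b\in V$ there is some $b'$ such that $\bar ab$ and $\bar ab'$ have the same type, and the size of $b'$ is polynomial in $n$, $D$, $t$, and the sizes of $V$ and $\bar a$.
\end{lemma}
\begin{proof}
We say \emph{small} for ``bounded by a fixed polynomial in these quantities''. Define $\theta$, $C$, and $C_\eta$ as in the proof of Lemma~\ref{transfer}, taking $\theta$ in $\Phi_{j+1}$. Let $H:=\theta^0(V)$.

\begin{description}
\item[\underline{Claim:}] There are a small $b_0\in C$ and a subspace $W\subseteq H$ of small elements with the following property. For each $\eta\in\Phi_{j+1}$, the image of $W$ in $H/(H\cap\eta^0(V))$ is everything or has dimension at least $t$.

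\item[\underline{Proof:}] The property passes to direct sums. In the finite-dimensional summand we take $W:=H$. So let $V$ be basic, built from an $R_{(p)}$-module $X$. The condition $\theta(\bar a,x)$ is a small linear system over $R$ with unknowns in $X$.

Diagonalize it by Gaussian elimination over $R_{(p)}$, always choosing a pivot of least valuation. The diagonal entries $d_i$ and the entries of the triangular factors are quotients of minors. So they are small, as are the inverses of these factors. Dividing the transformed right-hand sides by the nonzero $d_i$ gives a small solution, and hence $b_0$. Moreover, $H$ is the image of
\[ X^e\oplus\bigoplus_{d_i\ne0}\{x\in X\mid d_ix=0\} \]
under a small matrix over $R_{(p)}$, for some small $e$. The second summand has small dimension and small elements.

Let $X_l$ consist of the polynomials of degree less than $l$ if $X$ is torsion free, and let $X_l:=p^{-l}R_{(p)}/R_{(p)}$ otherwise. Define $W$ by replacing $X^e$ with $X_l^e$. Each of the $e$ copies of $X$ induces an $R_{(p)}$-linear map $f:X\to H/(H\cap\eta^0(V))$. It suffices to find a small $l$ such that $f(X_l)=f(X)$ or $\dim f(X_l)\ge t$ for all these maps.

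If $X$ is torsion free, take $l:=t$. If $\dim f(X_t)<t$, then $f$ annihilates a nonzero polynomial of degree less than $t$, and therefore $f(X_t)=f(R)$. For $X=R_{(p)}$, the map $f$ then factors through some $R/p^s$, so $f(R)=f(X)$. For $X=K(T)$, the map $f$ is $K(T)$-linear, so $f=0$.

Now let $X=K(T)/R_{(p)}$ and $f\ne0$. The kernel of $f$ is a proper submodule, hence finite. It is defined by a small linear system. By the diagonalization above, it is the sum of a divisible module, which must be zero, and a module of small dimension. Let $l$ exceed this small bound by $t$. \hfill$\Diamond$
\end{description}

Suppose that the sets $C_\eta$ cover $b_0+W$. By Lemma~\ref{cover}, applied to $W$, those with $[W:W\cap\eta^0(V)]\le r^h$ cover it. By the claim, the corresponding subspaces $H\cap\eta^0(V)$ have index at most $r^h$ in $H$ as well. Their intersection $H_*$ thus has index at most $r^{h^2}<2^t$. Applying the claim to the conjunction of these $\eta$ gives $W+H_*=H$. So these $C_\eta$ cover all of $C$, contradicting the choice of $b$. Hence $b_0+W$ contains an element $b'$ outside all $C_\eta$.
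\end{proof}

\subsection{Completeness}

\begin{theorem}\label{complexity}
For every finite field $K$, the theory of all quadruples over $K$ is $\cA$-complete under polynomial-time reductions. It is decidable in alternating time $2^{2^{O(n)}}$ with $O(n)$ alternations.
\end{theorem}
\begin{proof}
As $\cA$ is closed under complement, we may consider satisfiability.

\emph{Upper bound.} Guess an explicit quadruple $V$ of doubly exponential size. By Lemmas~\ref{transfer} and~\ref{small}, a satisfiable sentence has such a model. Then evaluate the $n$ quantifiers by alternation. By Lemmas~\ref{transfer} and~\ref{witness}, we may restrict $x_j$ to elements of size at most $S_j$, where $S_0$ is doubly exponential and $S_{j+1}=S_j^c$ for a constant $c$. The last bound $S_n=S_0^{c^n}$ is still doubly exponential. Finally, evaluate $\chi$. The algorithm uses only these size bounds and never constructs the ladder.

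\emph{Lower bound.} Consider an alternating machine that, on inputs of length $n$, makes at most $n^c$ alternations and at most $2^M$ steps, where $M:=2^{n^c}$. Put $m:=8M$. We use the formulas of Section~\ref{sec:arith}. Our sentence first asserts
\[ V=U_1\oplus U_2=U_1\oplus U_3=U_2\oplus U_3=U_2\oplus U_4, \]
which means that $V\cong F(X)$ for an $R$-module $X$. It further asserts that there is a base $e$, and that $pX\ne X$ for all primes $p$ of degree $m$. These conditions hold in $F(R)$. We show how to express acceptance in every quadruple that satisfies them.

Identities of degree at most $4m$ between products of coded polynomials and the constants $T$, $T^M$, $T^{2M}$, $T^m$ can be tested by applying both sides to $e$. This gives access to coefficients as follows.
\begin{itemize}
\item A coded $u$ is a power $T^i$ if and only if $Tuu'=T^m$ and $u-1=(T-1)u''$ for some coded $u',u''$.
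\item In that case, a coded $b$ has degree less than $i$ if and only if $Tu'b$ equals a coded polynomial.
\item The coefficient of $T^i$ in $s$ is $\lambda$ if and only if $s=b+\lambda u+Tus'$ for some coded $b,s'$ with $\deg b<i$.
\end{itemize}
We read polynomials of degree less than $M$ as $q$-ary numerals. By the above, their successor relation is definable.

To a pair $(s,s')$ of numerals we assign the residue class of $1+T(s+T^Ms')$ modulo $T^{2M+1}$. Distinct pairs get distinct classes. By Weil's bound, the number of primes of degree $m$ in a class coprime to the modulus $T^{2M+1}$ is at least $\bigl(q^{m-2M-1}-O(Mq^{m/2})\bigr)/m$; see~\cite{Wan}. This is positive for large $n$.

Let $x\in X$ code the set of pairs whose class contains a prime $p$ of degree $m$ with $x\in pX$. Membership is definable by a formula of polynomial length. By the Chinese remainder theorem, $X\to\prod_pX/pX$ is surjective, where $p$ ranges over the primes of degree $m$. All factors are nonzero. Hence \emph{every} set of pairs of numerals is coded by some $x$.

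A maximal stretch of a computation without alternation is a table indexed by time and tape cell. It is therefore given by a constant number of sets of pairs. Using the successor relation, a formula of polynomial length can say that such a table obeys the transition rules, that it starts from the input or continues the previous table, and that it accepts. We quantify the tables existentially or universally, according to the states of the machine. The resulting sentence is computable in polynomial time, and it is satisfiable if and only if the machine accepts.
\end{proof}

\section{Conclusion}

We have seen that the Baur--Monk theorem has no elementary bound in general, and that for systems of subspaces its cost follows the representation type. Over a finite field, it takes at most exponentially many pp-formulas for three subspaces (finite type), triply exponentially many for four (tame type), and non-elementarily many for five (wild type). The two decidable cases are complete for \PSPACE\ and for the class of Presburger arithmetic, respectively.

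The upper bound for four subspaces rests on two facts. The bound variables of a pp-formula separate along the indecomposable summands of its core, and the parameters of these summands are controlled by Gaussian elimination over $K[T]$. It seems likely that the same approach applies to all algebras of domestic representation type. We do not know whether the elimination is elementary for every tame algebra. The complexity of the theory of four subspaces over infinite fields such as $\mathbb Q$ also remains to be determined.

\end{document}
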